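\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\hw}{\widehat{w}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Uniform approximation in small degrees]{On uniform polynomial
approximation in small degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\xi$ be a transcendental real number and $\hw_n(\xi)$ its uniform exponent
of approximation by integer polynomials of degree at most $n$. We prove that
$\hw_3(\xi)\le 7-2\sqrt2$, that $\hw_4(\xi)\le (5+3\sqrt5)/2$, and that
$\hw_n(\xi)\le 2n-3$ for $n\ge 8$, with intermediate bounds for $n=5,6,7$.
This sharpens the estimates of Bugeaud and Schleischitz for every $n\ge3$, as
well as the more recent bounds $\hw_3(\xi)\le 2+\sqrt5$ and $\hw_n(\xi)\le 2n-2$
$(n\ge 4)$ of Po\"els.
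\end{abstract}

\maketitle

\section{Introduction}

We write $H(P)$ for the largest absolute value of the coefficients of a real
polynomial $P$, and $\cP_n$ for the space of real polynomials of degree at most
$n$. The letter $\xi$ always stands for a transcendental real number. The uniform
exponent $\hw_n(\xi)$ is the supremum of all $w$ such that, for every
sufficiently large $H$, some nonzero integer polynomial $P$ in $\cP_n$ satisfies
\[
H(P)\le H,\qquad |P(\xi)|\le H^{-w}.
\]
The box principle gives $\hw_n(\xi)\ge n$, and equality holds for almost all
$\xi$.

The first general upper bound close to the present ones is the inequality
$\hw_n(\xi)\le 2n-1$ of Davenport and Schmidt \cite{DS69}. Apart from $n=1$, the
largest value of $\hw_n$ is known only for $n=2$: we have
\begin{equation}\label{eq:two}
\hw_2(\xi)\le \frac{3+\sqrt5}{2},
\end{equation}
see \cite{AR}, with equality for the extremal numbers of Roy \cite{Roy04}.
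Bugeaud and Schleischitz \cite[Theorem 2.1]{BS} extended \eqref{eq:two} to all
$n\ge2$ by showing that
\begin{equation}\label{eq:BS}
\hw_n(\xi)\le n-\frac12+\sqrt{n^2-2n+\frac54},\qquad \hw_3(\xi)\le 3+\sqrt2 .
\end{equation}
Schleischitz noticed that their argument, together with a theorem of Marnat and
Moshchevitin \cite{MM}, gives $\hw_n(\xi)\le 2n-2$ for $n\ge10$. He also obtained
refinements in lower degrees; see \cite{Sch18,Sch24}. These were superseded by
the bounds
\begin{equation}\label{eq:Poels}
\hw_3(\xi)\le 2+\sqrt5,\qquad \hw_n(\xi)\le 2n-2\quad (n\ge4)
\end{equation}
of Po\"els \cite{Po1}, who proved in the same paper that
\begin{equation}\label{eq:Poels2}
\hw_n(\xi)\le 2n-\tfrac13 n^{1/3}
\end{equation}
for all sufficiently large $n$. Note that \eqref{eq:Poels2} goes below $2n-3$
only when $n>729$. Our aim is to improve \eqref{eq:Poels}, and hence
\eqref{eq:BS}, in every degree $n\ge3$.

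\section{Main results}

Let $\gamma=1.6180\ldots$ and $\psi=1.3247\ldots$ be the positive roots of
$X^2=X+1$ and $X^3=X+1$, respectively.

\begin{thm}\label{main}
For every integer $n\ge4$ and every transcendental real number $\xi$, we have
\begin{equation}\label{eq:main}
\hw_n(\xi)\le\max\bigl\{2n-3,\ \gamma(n-1)+1,\ \psi^2(n-2+\psi)\bigr\}.
\end{equation}
In particular, $\hw_n(\xi)\le 2n-3$ for $n\ge 8$. In degree three,
\begin{equation}\label{eq:main3}
\hw_3(\xi)\le 7-2\sqrt2=4.1715\ldots
\end{equation}
\end{thm}

The maximum in \eqref{eq:main} is given by the second term for $n=4$ and by the
third for $n=5,6,7$. The following values are rounded up.
\[
\begin{array}{c|cccccc}
n&3&4&5&6&7&8\\ \hline
\text{\eqref{eq:BS}}&4.415&6.542&8.532&10.525&12.521&14.518\\
\text{\eqref{eq:Poels}}&4.237&6&8&10&12&14\\
\text{Theorem \ref{main}}&4.172&5.855&7.590&9.345&11.100&13
\end{array}
\]

The number $\gamma(n-1)+1$ is the optimal bound \eqref{eq:two} for $n=2$, and it
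equals $2+\sqrt5$ for $n=3$. Thus \eqref{eq:main} shows that this bound persists
in degree four, while \eqref{eq:main3} shows that it is no longer attained in
degree three. We do not claim that Theorem \ref{main} is optimal for any $n$. It
leaves the factor $2$ in front of $n$ unchanged, and \eqref{eq:Poels2} is
stronger for very large $n$.

We deduce Theorem \ref{main} from two results on the growth of best
approximations. Fix $n\ge3$ and let $(P_i)_{i\ge1}$ be a sequence of minimal
polynomials for $n$ and $\xi$. This means that the $P_i$ are nonzero integer
polynomials in $\cP_n$, that $H(P_i)$ increases and $|P_i(\xi)|$ decreases
strictly, and that $|P(\xi)|\ge|P_i(\xi)|$ for every nonzero integer polynomial
$P$ in $\cP_n$ with $H(P)<H(P_{i+1})$. The $P_i$ are primitive, and no two of them
are proportional. There are infinitely many $i$ for which $P_{i-1},P_i,P_{i+1}$
are linearly independent; see \cite{DS67} or \cite[Section 3]{Po1}. Let
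$i_1<i_2<\cdots$ be these indices, and put
\[
V_k=\R P_{i_k}+\R P_{i_k+1},\qquad a_k=\log H(P_{i_k}).
\]
The plane $V_k$ contains $P_i$ for $i_k\le i\le i_{k+1}$, and
$V_k\cap V_{k+1}=\R P_{i_{k+1}}$.

We call $V_k$ \emph{special} if $V_k=Q\cP_1$ for an irreducible integer
polynomial $Q$ of degree $n-1$, and \emph{ordinary} otherwise. Since any nonzero
integer polynomial in a special plane determines $\pm Q$, two consecutive planes
cannot both be special. Hence we may define
\[
\rho=\limsup_{\substack{k\to\infty\\ V_k\ \mathrm{ordinary}}}\frac{a_{k+1}}{a_k},
\qquad
\lambda=\liminf_{k\to\infty}\frac{a_{k+1}}{a_k}.
\]
Both are at least $1$. Finally, for $r=2,3,4$ and $x>0$, set
\[
f_r(x)=(n-r+1)\Bigl(1+\frac1x\Bigr)+\sum_{j=0}^{r-2}x^j .
\]
These functions are convex, and the three terms in \eqref{eq:main} are
\[
f_4(1),\qquad f_2(\gamma)=f_3(\gamma),\qquad f_3(\psi)=f_4(\psi).
\]

\begin{thm}\label{general}
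Let $n\ge4$ and assume that $\hw_n(\xi)>2n-3$. Then $\rho$ is finite and
\[
\hw_n(\xi)\le\min\bigl\{f_2(\rho),\ f_3(\max\{\rho,\psi\})\bigr\}.
\]
\end{thm}

\begin{thm}\label{cubic}
Let $n=3$ and assume that $\hw_3(\xi)>4.17$. Then $3/2<\lambda<\infty$ and
\[
\hw_3(\xi)\le\min\Bigl\{3+\frac2\lambda,\
2+\lambda+\frac1{2\lambda}+\frac1{2\lambda^2}\Bigr\}.
\]
\end{thm}

The function $f_r$ comes from a generalized resultant of $r$ polynomials. Such
determinants are the main tool of Po\"els \cite{Po1,Po2}, and the inequalities
for two and three polynomials already underlie \eqref{eq:Poels} and the results
of \cite{Sch24}. The new point in Theorem \ref{general} is that a fourth
polynomial can be used without any loss, even if many consecutive minimal
polynomials lie in one three-dimensional space and even if they are reducible.
For Theorem \ref{cubic} we attach a rational approximation of $\xi$ to each pair
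of consecutive planes. This is similar in spirit to the auxiliary points used
for simultaneous approximation in \cite{DS69,Roy08}. Our use of successive
minima is borrowed from the parametric geometry of numbers of Schmidt and
Summerer \cite{SS}.

\section{Proofs}

We begin by deriving the main theorem from the other two.

\begin{proof}[Proof of Theorem \ref{main}]
Let $n\ge4$. We may assume that $\hw_n(\xi)>2n-3$ and apply Theorem
\ref{general}. If $\rho\ge\gamma$, then $\hw_n(\xi)\le f_2(\rho)\le f_2(\gamma)$.
Otherwise $\max\{\rho,\psi\}$ lies in $[\psi,\gamma]$, and the convexity of $f_3$
gives $\hw_n(\xi)\le\max\{f_3(\psi),f_3(\gamma)\}$. This proves \eqref{eq:main}.

For $n=3$ we may assume that $\hw_3(\xi)>4.17$. For $\lambda\ge3/2$, the first
bound in Theorem \ref{cubic} decreases with $\lambda$ and the second increases.
Both equal $7-2\sqrt2$ at $\lambda=1+1/\sqrt2$, which proves \eqref{eq:main3}.
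\end{proof}

From now on $n\ge3$, and $w$ is a fixed real number with
\[
2n-3<w<\hw_n(\xi).
\]
In particular $w>n$. We write $A\preceq B$ for $A\le B+O(1)$ and $A\simeq B$ for
$A=B+O(1)$. All implied constants depend only on $n$, $\xi$ and $w$. For a
nonzero integer polynomial $P$ and a real number $q$, put
\begin{gather*}
h(P)=\log H(P),\qquad v(P)=-\log|P(\xi)|,\qquad q(P)=h(P)+v(P),\\
L(P,q)=\max\{h(P),\,q-v(P)\}.
\end{gather*}
Thus $L(P,q)$ equals $h(P)$ for $q\le q(P)$ and then increases with slope $1$.
For polynomials of bounded degree, Gelfond's lemma \cite[Lemma A.3]{Bu} gives
$h(PQ)\simeq h(P)+h(Q)$, and so $q(PQ)\simeq q(P)+q(Q)$. With $h_i=h(P_i)$ and
$v_i=v(P_i)$, the choice of $w$ implies that
\begin{equation}\label{eq:unif}
v_i\ge w\,h_{i+1}\qquad\text{for all large } i.
\end{equation}

We need five lemmas. The first part of the next one is the classical resultant
estimate (see \cite[Lemma 3.1]{BS}), and the second is a variant of
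\cite[Proposition 5.1]{Po2}.

\begin{lem}\label{res}
Let $q$ be a real number.

{\rm(i)} If $F,G$ are nonzero coprime integer polynomials of degrees at most
$m,m'$, where $1\le m,m'\le n$, then $q\preceq m'L(F,q)+mL(G,q)$.

{\rm(ii)} Let $F_1,\dots,F_r$, with $r\ge2$, be linearly independent integer
polynomials in $\cP_n$. Assume that $F_1,F_2$ are coprime and that one of them
has degree $n$. Put $t=n-r+1$. Then the sum $F_1\cP_t+F_2\cP_t$ is direct, we
have $F_1\cP_t+\dots+F_r\cP_t=\cP_{n+t}$, and
\[
q\preceq(n-r+2)\bigl(L(F_1,q)+L(F_2,q)\bigr)+\sum_{j=3}^r L(F_j,q).
\]
\end{lem}

\begin{proof}
Let $R_0,\dots,R_N$ be in $\cP_N$, with $N\le2n$. In the determinant of their
coefficients we may replace the constant terms by the values at $\xi$. Hence
\begin{equation}\label{eq:det}
|\det(R_0,\dots,R_N)|\ll\sum_{j}|R_j(\xi)|\prod_{l\ne j}H(R_l).
\end{equation}
If the $R_j$ are linearly independent integer polynomials, it follows that
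\begin{equation}\label{eq:basis}
q\preceq L(R_0,q)+\dots+L(R_N,q).
\end{equation}
Assertion (i) is trivial if $F$ or $G$ is constant. Otherwise it follows from
\eqref{eq:basis} applied to the rows $X^sF$ and $X^sG$ of the Sylvester matrix.

For (ii) we may assume that $\deg F_1=n$ and that
$L(F_3,q)\le\dots\le L(F_r,q)$. Fix $j$ with $2\le j\le r$, and let $W_s$ be the
image of $F_1\cP_s+\dots+F_j\cP_s$ in the algebra $\R[X]/(F_1)$. Then
$\dim W_0=j-1$ and $W_{s+1}=W_s+XW_s$. If $W_{s+1}=W_s$, then $W_s$ is an ideal
containing the unit $F_2$, so it has dimension $n$. As $j-1+t\le n$, we get
$\dim W_t\ge j-1+t$, and therefore
\[
\dim(F_1\cP_t+\dots+F_j\cP_t)\ge 2t+j .
\]
For $j=2$ this shows that the $2t+2$ polynomials $X^sF_1,X^sF_2$ with
$0\le s\le t$ are independent. For $j=3,\dots,r$ in turn, it allows us to adjoin
one more polynomial $X^sF_l$, with $s\le t$ and $3\le l\le j$, keeping
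independence. Since $2t+r=n+t+1$, we end with a basis of $\cP_{n+t}$, to which we
apply \eqref{eq:basis}.
\end{proof}

The second lemma is a slight refinement of \cite[Theorem 2.3]{BS}; compare
\cite[Section 5]{Po1}.

\begin{lem}\label{factor}
Let $m$ be an integer with $1\le m\le n$ and $m+n<w+1$. Then, for all large $i$,
the polynomial $P_i$ has an irreducible factor of degree greater than $m$.
Moreover, every nonzero integer polynomial $S$ of degree at most $1$ satisfies
\begin{equation}\label{eq:linear}
v(S)\preceq\Bigl(n-1+\frac nw\Bigr)h(S).
\end{equation}
\end{lem}

\begin{proof}
Let $R$ be an irreducible integer polynomial of large height, with
$1\le\deg R\le m$. Put $z=(nh(R)+C)/(w+1-m)$, where $C$ is a large constant.
There is a nonzero integer polynomial $P$ in $\cP_n$ with $h(P)\le z$ and
$v(P)\ge wz$. Since $n<w+1-m$, Gelfond's lemma shows that $R$ does not divide
$P$. If $q(R)\ge(w+1)z$, then Lemma \ref{res}(i) gives $(w+1)z\preceq nh(R)+mz$,
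which is false for $C$ large enough. Hence
\[
q(R)\preceq\kappa\, h(R),\qquad\text{where }\ \kappa=\frac{n(w+1)}{w+1-m}<w+1 .
\]
This also holds for nonzero constants and for polynomials of bounded height. It
therefore extends to all integer polynomials in $\cP_n$ whose irreducible factors
have degree at most $m$. Since $q(P_i)\ge(w+1)h_i$ by \eqref{eq:unif}, the first
assertion follows. The choice $m=1$, which is always allowed, gives
\eqref{eq:linear}.
\end{proof}

Let $V$ be a nonzero subspace of $\cP_n$ spanned by integer polynomials. For
$1\le j\le\dim V$, the \emph{$j$-th minimum of $V$ at $q$} is the least $z$ such
that $V$ contains $j$ independent integer polynomials $P$ with $L(P,q)\le z$.

\begin{lem}\label{mink}
There is a real number $D(V)$ with the following property. If $q\ge q(P)$ for
some nonzero integer polynomial $P$ in $V$, then the sum of the minima of $V$ at
$q$ is $q-D(V)+O(1)$. The implied constant does not depend on $V$.
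\end{lem}

\begin{proof}
Let $\Delta$ be the covolume of the lattice of integer polynomials in $V$, and
let $\mu$ be the maximum of $|P(\xi)|/H(P)$ on $V\setminus\{0\}$. The assumption
implies that $e^{-q}\le\mu$. Hence the convex body in $V$ defined by $H(P)\le1$
and $|P(\xi)|\le e^{-q}$ has volume $\asymp e^{-q}/\mu$. Minkowski's second
theorem gives the claim with $D(V)=-\log(\mu\Delta)$.
\end{proof}

The quantity $e^{-D(V)}$ plays the role of $\mathcal D_\xi(V)$ in \cite{Po1}.
We apply Lemma \ref{mink} to the planes $V_k$ and to the three-dimensional spaces
$U_k=V_k+V_{k+1}$. Put
\[
b_k=h_{i_k+1},\qquad t_k=v_{i_{k+1}-1}+a_{k+1},\qquad d_k=t_k-2a_{k+1}.
\]
Then $a_k\le b_k\le a_{k+1}$, and the sequence $(t_k)$ increases. Among the
integer polynomials in $U_k\setminus V_k$, choose one, $G_k$, for which
$L(G_k,t_k)$ is least, and put
\[
c_k=L(G_k,t_k).
\]

\begin{lem}\label{planes}
The following assertions hold for all large $k$.

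{\rm(i)} We have $d_k\ge(w-1)a_{k+1}$ and $v(P_{i_k})\simeq d_k+b_k$.

{\rm(ii)} We have $a_{k+1}\le c_k\le b_{k+1}$ and $D(U_k)\simeq d_k-c_k$.

{\rm(iii)} If $V_k=Q\cP_1$ is special and $g_k=h(Q)$, then
\[
g_k\preceq a_k,\qquad q(Q)\simeq d_k+2g_k,\qquad c_{k-1}\preceq a_k .
\]
\end{lem}

\begin{proof}
By the definition of minimal polynomials, every nonzero integer polynomial $P$ in
$\cP_n$ satisfies
\begin{equation}\label{eq:corner}
L(P,v_{i-1}+h_i)\ge h_i ,
\end{equation}
with equality for $P=P_{i-1}$ and $P=P_i$. Hence Lemma \ref{mink} gives
$D(V_k)\simeq v_{i-1}-h_i$ for $i_k<i\le i_{k+1}$. The two extreme values of $i$
yield
\[
D(V_k)\simeq d_k\simeq v(P_{i_k})-b_k ,
\]
a relation which goes back to \cite{DS67}. Together with \eqref{eq:unif}, this
proves (i).

By \eqref{eq:corner} with $i=i_{k+1}$, we have $c_k\ge a_{k+1}$, and the minima
of $U_k$ at $t_k$ are $a_{k+1},a_{k+1},c_k$. So $D(U_k)\simeq d_k-c_k$. Also
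$c_k\le L(P_{i_{k+1}+1},t_k)=b_{k+1}$. This proves (ii).

Next, by \eqref{eq:corner} with $i=i_k+1$, both minima of $V_{k-1}$ at
$v(P_{i_k})+b_k\simeq d_k+2b_k$ are at least $b_k$. Lemma \ref{mink} then shows
that
\begin{equation}\label{eq:mono}
d_{k-1}\preceq d_k .
\end{equation}

Now let $V_k=Q\cP_1$ be special. By the lemmas of Gauss and Gelfond, every
nonzero integer polynomial $P$ in $V_k$ has $h(P)\succeq g_k$. So
$g_k\preceq a_k$. Considering $Q$ and $XQ$, we see that both minima of $V_k$ at
any $q\le q(Q)$ are $g_k+O(1)$. For $q=q(Q)$, Lemma \ref{mink} gives
$q(Q)\simeq d_k+2g_k$.

We claim that both minima of $V_k$ at $t_{k-1}$ are at most $a_k+O(1)$. We have
just seen this if $t_{k-1}\le q(Q)$. Otherwise, by Lemma \ref{mink} and
\eqref{eq:mono}, their sum is $t_{k-1}-d_k+O(1)\preceq2a_k$, while each is at
least $a_k$ by \eqref{eq:corner}. This proves the claim. Of two independent
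polynomials in $V_k$, one lies outside $V_{k-1}$, so $c_{k-1}\preceq a_k$.
\end{proof}

Let $m(k)$ be the least $m\ge k$ with $U_{m+1}\ne U_m$, if there is one. Put
\[
s_k=\begin{cases}a_k+b_k&\text{if $V_k$ is ordinary,}\\
g_k+c_k&\text{if $V_k$ is special.}\end{cases}
\]

\begin{lem}\label{upper}
For all large $k$ we have
\begin{align}
d_k&\preceq(n-1)s_k\qquad\text{if $V_k$ is ordinary,}\label{eq:r2}\\
d_k-c_k&\preceq(n-2)s_k,\label{eq:r3}\\
d_k-c_k-c_{m+1}&\preceq(n-3)s_k\qquad\text{if $m=m(k)$ exists.}\label{eq:r4}
\end{align}
\end{lem}

\begin{proof}
If $m=m(k)$ exists, then $U_k=U_m$ and $U_m\cap U_{m+1}=V_{m+1}$, so
$G_{m+1}\notin U_k$. For $q\preceq t_k$ we have $L(G_k,q)\preceq c_k$ and
$L(G_{m+1},q)\preceq c_{m+1}$.

Suppose first that $V_k=Q\cP_1$ is special. Then $G_k$ is coprime to $Q$. Choose
$j$ in $\{0,\dots,n\}$ with $G_k(j)\ne0$. We apply Lemma \ref{res}(ii), with
$q=q(Q)\simeq d_k+2g_k\preceq t_k$, to the first three and then to all four of
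the polynomials
\[
(X-j)Q,\quad G_k,\quad Q,\quad G_{m+1}.
\]
We get $d_k+2g_k\preceq(n-1)s_k+g_k$ and $d_k+2g_k\preceq(n-2)s_k+g_k+c_{m+1}$.
These are \eqref{eq:r3} and \eqref{eq:r4}.

Suppose now that $V_k$ is ordinary. Put $P=P_{i_k}$, $P'=P_{i_k+1}$ and $q=q(P)$.
Then $q\le t_k$, $q\le q(P')$ and $q\simeq d_k+s_k$. If $P,P'$ are coprime and
one of them has degree $n$, the three inequalities follow from Lemma
\ref{res}(ii) applied to the first two, three or four of $P,P',G_k,G_{m+1}$.

It remains to treat the case where this condition fails. By Lemma \ref{factor},
each of $P,P'$ has an irreducible factor of degree at least $n-1$. They do not
share such a factor, since $V_k$ is ordinary. As $P,P'$ are primitive, we must
have $P=SQ$ and $P'=SQ'$, where $\deg S\le1$ and $Q,Q'$ are coprime of degree
$n-1$. Lemma \ref{res}(i), applied to $Q,Q'$ at $q-q(S)$, gives
\[
q-q(S)\preceq(n-1)\bigl(s_k-2h(S)\bigr).
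\]
By \eqref{eq:linear} we have $q(S)\preceq(n+1)h(S)\le2(n-1)h(S)$. Hence
$d_k\preceq(n-2)s_k$. This implies all three inequalities, because $c_k$ and
$c_{m+1}$ are at least $a_{k+1}\ge s_k/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
For ordinary $V_k$, Lemma \ref{planes}(i) and \eqref{eq:r2} give
\[
(w-1)a_{k+1}\preceq(n-1)(a_k+a_{k+1}).
\]
Since $w>n$, it follows that $\rho$ is finite and that $w\le f_2(\rho)$.
Furthermore, for all $k$,
\begin{equation}\label{eq:c}
c_k\le(\rho+o(1))a_{k+1}\qquad(k\to\infty).
\end{equation}
Indeed, $c_k\le b_{k+1}\le a_{k+2}$ settles the case where $V_{k+1}$ is ordinary,
and Lemma \ref{planes}(iii) the case where it is special. Thus
\begin{equation}\label{eq:DU}
D(U_k)\simeq d_k-c_k\ge(w-1-\rho-o(1))a_{k+1}.
\end{equation}
We compare this with \eqref{eq:r3} along ordinary planes for which $a_{k+1}/a_k$
tends to $\rho$, and obtain $w\le f_3(\rho)$. Letting $w$ tend to $\hw_n(\xi)$
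proves the theorem if $\rho\ge\psi$.

It remains to derive a contradiction from the assumptions $\rho<\psi$ and
$w>f_3(\psi)$. Since $w>f_4(1)$ and $f_3(\psi)=f_4(\psi)$, convexity then gives
\begin{equation}\label{eq:f4}
w>f_4(x)\qquad\text{for }1\le x\le\psi .
\end{equation}
By \eqref{eq:DU}, $D(U_k)$ tends to infinity, so $m=m(k)$ exists for every $k$.
As $U_k=U_m$, Lemma \ref{planes} gives
\begin{equation}\label{eq:shift}
d_k-c_k\simeq d_m-c_m\ge(w-1)a_{m+1}-c_m .
\end{equation}
We shall prove that
\begin{equation}\label{eq:tau}
\tau:=\limsup_{k\to\infty}\frac{c_{k-1}+c_k}{a_k}\le\rho+\rho^2 .
\end{equation}
Assume this for the moment. Then $w-1-\tau>0$, since $w>5$. As
$a_{m+1}\ge a_{k+1}$, we deduce from \eqref{eq:r4} and \eqref{eq:shift} that
\[
(w-1-\tau-o(1))a_{k+1}\le(n-3)(a_k+a_{k+1})
\]
for ordinary $V_k$. Hence $w\le f_4(\rho)$, contrary to \eqref{eq:f4}.

We turn to \eqref{eq:tau}. For ordinary $V_k$, \eqref{eq:c} gives
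$c_{k-1}+c_k\le(\rho+\rho^2+o(1))a_k$. To treat the special planes, put
\[
\omega=n-\frac14,\qquad \eta=w-(2n-3)>0,\qquad
K=\frac{w(w-1)}{w-1+\omega}-(n-1).
\]
Note that $K$ increases with $w$. For $n=4,5,6,7$, the assumption $w>f_3(\psi)$
gives, respectively,
\[
w>5.83,\ 7.58,\ 9.34,\ 11.09,\qquad K>0.28,\ 0.40,\ 0.52,\ 0.64 .
\]
For $n\ge8$, the inequalities $w>2n-3$ and $\omega<n$ give
$K>(n^2-7n+8)/(3n-4)\ge4/5$. So in every case
\begin{equation}\label{eq:K}
K>0,\qquad 2K+\eta>\frac43,\qquad n-1+\frac nw\le\omega .
\end{equation}

Let $V_k=Q\cP_1$ be special, and write
\[
g=g_k,\quad x=a_{k+1},\quad y=a_{k+2},\quad Z=d_k-c_k+y-(w-1)g .
\]
Since $c_k\le y$, Lemma \ref{planes}(i) gives
\begin{equation}\label{eq:Z1}
(w-1)(x-g)\le Z .
\end{equation}
We have $P_{i_{k+1}}=QS$ with $\deg S\le1$ and $h(S)\simeq x-g$. By Lemma
\ref{planes}, \eqref{eq:linear} and \eqref{eq:K},
\[
(w-1)y+c_k\le d_{k+1}+b_{k+1}\simeq v(Q)+v(S)\preceq d_k+g+\omega(x-g).
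\]
This reads $w(y-g)\preceq Z+\omega(x-g)$. Eliminating $x$ by means of
\eqref{eq:Z1}, we find that
\begin{equation}\label{eq:Z2}
(K+n-1)(y-g)\preceq Z .
\end{equation}
On the other hand, \eqref{eq:r3} and $s_k\le g+y$ give
$Z\preceq(n-1)(y-g)+(1-\eta)g$. Therefore
\[
K(y-g)+\eta g\preceq g .
\]
In view of \eqref{eq:K}, this shows that $g$ tends to infinity with $k$ and that
$y\le3g$ for large $k$.

Suppose that \eqref{eq:tau} is false. Then the upper limit $\tau$ is reached
along a sequence of special planes. We may assume that, along this sequence,
$y/g$ tends to a limit $Y$ in $[1,3]$, and that either $m(k)=k$ always or
$m(k)>k$ always. Since $c_{k-1}\preceq a_k$, $c_k\le y$ and $g\preceq a_k$, we
have
\begin{equation}\label{eq:Y}
\rho+\rho^2<\tau\le1+Y .
\end{equation}

Consider first the case $m(k)=k$. By \eqref{eq:r4} and \eqref{eq:c},
\[
d_k-c_k\le(n-3)(g+y)+(\rho+o(1))y ,
\]
that is, $Z\le(n-1)(y-g)-\eta g+(\rho-1+o(1))y$. With \eqref{eq:Z2} this yields
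\[
K(Y-1)+\eta\le(\rho-1)Y .
\]
As $0\le Y-1\le2$, the left-hand side is at least $\frac23(Y-1)$ by \eqref{eq:K}.
As $\rho-1<\frac13$, the right-hand side is at most $\rho-1+\frac13(Y-1)$. Hence
$Y-1\le3(\rho-1)$, and so $1+Y\le3\rho-1\le\rho+\rho^2$, contrary to
\eqref{eq:Y}.

Consider now the case $m(k)>k$, in which $a_{m+1}\ge y$. We combine
\eqref{eq:shift} first with \eqref{eq:r3} and \eqref{eq:c}, and then with
\eqref{eq:r4} and the definition of $\tau$. Since $\rho$ and $\tau$ are at most
$4<w-1$, we get
\[
(w-1-\rho)Y\le(n-2)(1+Y),\qquad (w-1-\tau)Y\le(n-3)(1+Y).
\]
The first inequality, with $\rho<\psi$ and $w>f_3(\psi)$, forces $Y<\psi$. The
second, with \eqref{eq:Y}, gives
\[
w\le2+Y+(n-3)\Bigl(1+\frac1Y\Bigr)\le f_4(Y),
\]
contrary to \eqref{eq:f4}. This proves \eqref{eq:tau}, and with it the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubic}]
Take $4.17<w<\hw_3(\xi)$ and put $u=w-2>2.17$. By Lemma \ref{factor} with $m=2$,
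the $P_i$ are irreducible cubics for large $i$. So $V_k$ is ordinary for large
$k$. Lemma \ref{planes}, \eqref{eq:r2} and \eqref{eq:r3} give
\begin{equation}\label{eq:rec}
(w-3)a_{k+1}\preceq2a_k,\qquad ua_{k+1}\preceq a_k+a_{k+2}.
\end{equation}
The first inequality shows that $\lambda$ is finite and that $w\le3+2/\lambda$.
The second shows that $\lambda+1/\lambda\ge u>13/6$, whence $\lambda>3/2$. Thus,
for large $k$,
\begin{equation}\label{eq:ratio}
1.5\,a_k\le a_{k+1}\le1.71\,a_k .
\end{equation}

We now construct a polynomial $S_k$ of degree at most one which is small at
$\xi$. Put $P=P_{i_k}$ and $P'=P_{i_k+1}$, and consider the linear form
\[
\Lambda(R)=\det(R,P,XP,P',XP')
\]
on $\cP_4$. By \eqref{eq:det},
\begin{equation}\label{eq:Lambda}
|\Lambda(R)|\ll e^{2(a_k+b_k)}\bigl(|R(\xi)|+e^{-q(P)}H(R)\bigr).
\end{equation}
For $F$ in $\cP_3$ put
\[
A_F=\Lambda(F)X-\Lambda(XF),\qquad\text{so that}\qquad
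A_F(\xi)=-\Lambda((X-\xi)F).
\]
The map $F\mapsto A_F$ is linear and vanishes on $V_k$. By Lemma \ref{res}(ii)
with $r=3$, we have $A_F\ne0$ for every integer polynomial $F$ outside $V_k$.
Consequently, the polynomials $A_F$, for integer polynomials $F$ in
$V_{k-1}\setminus V_k$, are nonzero integer multiples of a single primitive
polynomial $S_k$.

We use two choices of $F$. For $F=P_{i_k-1}$ we have $q(F)\le q(P)$ and
$v(F)\ge wa_k$, so \eqref{eq:Lambda} gives $h(A_F)\preceq2(a_k+b_k)-wa_k$. For
$F=P_{i_{k-1}}$, it gives
\[
v(A_F)\succeq q(P)-2(a_k+b_k)-a_{k-1}\simeq d_k-a_k-b_k-a_{k-1}.
\]
Since $b_k\le a_{k+1}$ and $d_k\ge(w-1)a_{k+1}$, we conclude that
\begin{equation}\label{eq:S}
\begin{aligned}
h(S_k)&\preceq\alpha_k:=2a_{k+1}-ua_k,\\
v(S_k)&\succeq\beta_k:=ua_{k+1}-a_k-a_{k-1}.
\end{aligned}
\end{equation}
By \eqref{eq:rec}, \eqref{eq:ratio} and $u>2.17$,
\begin{equation}\label{eq:gap}
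\begin{aligned}
\beta_{k+1}-2\alpha_k-a_{k-1}&\succeq(u^2-5)a_{k+1}+(u-1)a_k-a_{k-1}\\
&\ge\Bigl(-0.2911\cdot1.71+1.17-\frac23\Bigr)a_k\ge\frac{a_k}{200}.
\end{aligned}
\end{equation}

We claim that $S_k$ and $S_{k+1}$ are linearly independent for large $k$.
Suppose instead that $S_{k+1}=\pm S_k$. Lemma \ref{res}(i), applied to $S_k$ and
the irreducible cubic $P_{i_{k-1}}$, gives
\[
\min\{q(S_k),q(P_{i_{k-1}})\}\preceq3h(S_k)+a_{k-1}.
\]
If the minimum is $q(S_k)$, then
$\beta_{k+1}\preceq v(S_k)\preceq2\alpha_k+a_{k-1}$, contrary to \eqref{eq:gap}.
Otherwise $v(P_{i_{k-1}})\preceq3\alpha_k\le3.75\,a_k$. But
$d_{k-1}\preceq4b_{k-1}$ by \eqref{eq:r2}, so Lemma \ref{planes}(i) gives
\[
v(P_{i_{k-1}})\simeq d_{k-1}+b_{k-1}\succeq\tfrac54d_{k-1}\ge3.96\,a_k .
\]
This is again impossible for large $k$, and the claim is proved.

The determinant of $S_k$ and $S_{k+1}$ is thus a nonzero integer. By
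\eqref{eq:det} and \eqref{eq:S}, either $\beta_{k+1}\preceq\alpha_k$ or
$\beta_k\preceq\alpha_{k+1}$. The first possibility is excluded by
\eqref{eq:gap}, because $\alpha_k\succeq0$. Hence, for all large $k$,
\[
2ua_{k+1}\preceq2a_{k+2}+a_k+a_{k-1}.
\]
We divide by $2a_{k+1}$ and let $k$ run through a sequence along which
$a_{k+2}/a_{k+1}$ tends to $\lambda$. This gives
\[
w-2\le\lambda+\frac1{2\lambda}+\frac1{2\lambda^2}.
\]
Letting $w$ tend to $\hw_3(\xi)$ completes the proof.
\end{proof}

\end{document}
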